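# Singular Gersten injectivity without excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrow proved that the K-groups of a one-dimensional, reduced, excellent, Henselian local $\mathbb Q$-algebra are detected on its total ring of fractions and its Artinian quotients. The known proofs rest on pro-excision. We give a short proof in which pro-excision is replaced by one explicit exact sequence of bimodules. It shows that a single Artinian quotient works in all degrees.

## 1. Introduction

All rings are commutative and Noetherian.

**Theorem 1.** *Let $(A,\mathfrak m)$ be a one-dimensional Henselian local $\mathbb Q$-algebra whose completion is reduced, and let $F$ be its total ring of fractions. There is an integer $\ell$, depending only on $A$, such that*
$$K_n(A)\longrightarrow K_n(A/\mathfrak m^\ell)\oplus K_n(F)$$
*is injective for every $n\ge 0$.*

A reduced excellent local ring has reduced completion. So Theorem 1 contains the main theorem of [M1], which asserts the injectivity of
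$$K_n(A)\longrightarrow \varprojlim_r K_n(A/\mathfrak m^r)\oplus K_n(F)$$
when $A$ is excellent. Section 7 proves the companion theorem of [M1] for $A[x]/(x^e)$.

**Previous results.** Krishna [Kr] proved a version in degree two. Morrow's proof [M1] in all degrees uses Cortiñas's theorem on birelative K-theory, Krishna's Artin–Rees theorems in cyclic homology, Néron–Popescu desingularisation, Goodwillie's theorem and its compatibility with Adams operations, and a theorem of Nesterenko and Suslin.

The best previous result, with the simplest proof I know, is Morrow's later [M2, Theorem 0.1]. It also covers rings containing $\mathbb F_p$, and it allows $\ell$ to depend on $n$. Its proof has two parts.

1. Pro-excision compares $A$ with its normalisation $B$.
2. A computation for truncated polynomial rings lifts K-theory classes from Artinian quotients of $B$ to $B$.

The first part uses Geisser and Hesselholt's pro version [GH] of the excision theorems of Suslin and Wodzicki. It can now also be deduced from Land and Tamme's theorem on pullbacks of ring spectra [LT]. The higher-dimensional results of Krishna and Morrow [KM] use pro-cdh descent.

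**What is new.** We remove the first part. No excision or descent theorem is used, and there are no birelative groups or pro-objects. Instead we construct an exact sequence of bimodules
$$0\to A\to N\to T\to 0$$
in which $B$ acts on $N$ and a power of $\mathfrak m$ kills $T$ (§3). Quillen's additivity theorem then gives the required comparison (§4). The sequence does not depend on $n$, so neither does $\ell$. I have not seen this uniformity stated before.

The lifting statement in the second part is Morrow's ([M1, §3], [M2, Corollary 2.6]). We prove it in §5 by counting weights. As in the earlier proofs, this step uses Goodwillie's theorem. For Theorem 1 it is needed only for the rings $k[t]/(t^r)$, with $k$ a field. We do not treat characteristic $p$.

## 2. Standard results used

For a ring $S$, let $\mathbf P(S)$ be the category of finitely generated projective modules. Let $\mathbf H(S)$ be the exact category of finitely generated modules of finite projective dimension. The groups $K_n(S,J)$ are the homotopy groups of the fibre of $K(S)\to K(S/J)$.

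**(K1) Resolution and additivity** [Q, §§3–4]. We have $K(\mathbf H(S))\simeq K(S)$. Taking subobject and quotient identifies the K-theory of the category of short exact sequences in $\mathbf H(S)$ with $K(S)\times K(S)$. In particular, K-theory is additive on short exact sequences of exact functors.

**(K2) Localisation** ([Gr], [W, V.7]). Let $z\in S$ be a nonzerodivisor, and let $\mathbf H_z(S)\subset\mathbf H(S)$ consist of the modules killed by a power of $z$. Then $K(\mathbf H_z(S))\to K(S)\to K(S[1/z])$ is a homotopy fibre sequence of spaces.

The remaining facts are used only in §5 and §7. Hochschild homology, cyclic homology and differential forms are taken over $\mathbb Q$. Write $\delta:HC_{n-1}\to HH_n$ and $d:HH_n\to HH_{n+1}$ for Connes' operators, so that $d\delta=0$. Write $\operatorname{tr}:K_n\to HH_n$ for the Dennis trace. It is multiplicative and sends a unit $u$ to $d\log u=u^{-1}du$ ([L, §8.4], [Mc]). Sign conventions play no role.

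**(H1) Goodwillie's theorem** ([Go]; see also [CW, §1]). For a nilpotent ideal $J$ in a $\mathbb Q$-algebra $S$, the Chern character gives a natural isomorphism $K_n(S,J)\cong HC^-_n(S,J)\cong HC_{n-1}(S,J)$. Under it, $\operatorname{tr}$ corresponds to $\delta$.

**(H2)** [L, 4.1.13]. A nonnegative grading on a $\mathbb Q$-algebra induces a grading on $HH_n$ and $HC_n$, which we call *weight*. The map $\delta$ is injective in positive weights.

**(H3) Hochschild–Kostant–Rosenberg** [L, 3.4.4 and 2.3.3]. For a field $k\supseteq\mathbb Q$, the algebra $HH_*(k[t])$ is $\Omega^*_{k[t]}$, and $d$ is the de Rham differential.

## 3. An exact sequence of bimodules

Let $A$ be as in Theorem 1, and let $B\subset F$ be its normalisation. Since $\hat A$ is reduced, $B$ is finite over $A$. Fix a nonzerodivisor $f\in\mathfrak m$ with $fB\subset A$. Then $F=A[1/f]=B[1/f]$. Let $z$ be a variable.

**Lemma 2.** *There are an integer $s\ge1$, a $(B,A[z])$-bimodule $N$ belonging to $\mathbf H(A[z])$, and an exact sequence of $(A,A[z])$-bimodules*
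$$0\longrightarrow A\longrightarrow N\longrightarrow T\longrightarrow 0\tag{1}$$
*in which $z$ acts as zero on $A$ and $f^sT=0$.*

Taking $N=B$ would satisfy every condition except finite projective dimension. We repair this by enlarging $B$ by $f$-power torsion.

*Proof.* **Construction over $\hat A$.** Choose a coefficient field $k\subset\hat A$, and put $R=k[[f]]$ and $\hat B=B\otimes_A\hat A$. Both $\hat A$ and $\hat B$ are finite and torsion-free over $R$, hence free. So
$$D=\hat B\otimes_R\hat A$$
is finite free over its second factor $\hat A$. In particular $D\subset D[1/f]$.

The ring $L=\hat A[1/f]=\hat B[1/f]$ is a finite reduced algebra over the characteristic zero field $k((f))$, so it is étale. Therefore
$$D[1/f]=L\otimes_{k((f))}L\cong L\times L',$$
where the first projection is the multiplication map. Consider the nonzerodivisor $(z,1)\in L[z]\times L'[z]$. Clear its denominators to get
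$$u=f^c\cdot(z,1)\in D[z],\qquad\text{and put}\qquad \hat N=D[z]/(u).$$
Multiplication by $u$ on $D[z]$ is a finite free resolution of $\hat N$ over $\hat A[z]$, of length one.

There is a surjective ring homomorphism
$$\lambda:\hat N\to\hat B,\qquad b\otimes a\mapsto ba,\quad z\mapsto0.$$
It becomes an isomorphism after inverting $f$, since $\hat N[1/f]=L[z]/(z)=L$. Hence its kernel $I$ is killed by some power $f^m$.

**Passage to $A$.** Put $N=\lambda^{-1}(B)$. This subring of $\hat N$ contains the images of $B\otimes1$, $1\otimes A$ and $z$, which make it a $(B,A[z])$-bimodule. There is an exact sequence
$$0\to I\to N\to B\to0.$$
Since $A/f^m=\hat A/f^m$, the module $I$ is finitely generated over $A[z]$ and $I\otimes_A\hat A=I$. Thus $N$ is finitely generated over $A[z]$, and $N\otimes_A\hat A\cong\hat N$ by the five lemma. By faithful flatness, $N$ has projective dimension at most one over $A[z]$.

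**The sequence.** Define $j:A\to N$ by $j(a)=f^m(a\otimes1)$. The elements $z$ and $a\otimes1-1\otimes a$ lie in $I$, so $f^m$ kills them. Hence $j$ is a bimodule map. It is injective because $\lambda j(a)=f^ma$.

For $x\in N$, put $a=f\lambda(x)\in A$. Then $fx-a\otimes1\in I$, so $f^{m+1}x=j(a)$. Thus $T=\operatorname{coker}j$ is killed by $f^s$, where $s=m+1$. ∎

**Example.** For the cusp $A=k[[t^2,t^3]]$ and $f=t^2$, the construction gives
$$N=A[x,z]\big/\big(x^2-t^2,\ t^4(z+1)+t^3x(z-1)\big).$$
The uniformiser of $B=k[[t]]$ acts as $x$.

If $\varepsilon=(1,0)$ is the separability idempotent, then $(z,1)=1-\varepsilon+\varepsilon z$. This way of encoding an idempotent is borrowed from the Bass–Heller–Swan theorem.

## 4. Comparison with the normalisation

**Proposition 3.** *Let $s$ be as in Lemma 2 and let $n\ge1$. If $x\in K_n(A,f^sA)$ vanishes in $K_n(B,f^sB)$, then it vanishes in $K_n(A)$.*

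*Proof.* Let $X$ be the homotopy fibre of $K(A[z])\to K(A[z,z^{-1}])$. By (K2), $X\simeq K(\mathbf H_z(A[z]))$. Letting $z$ act as zero gives a functor $\mathbf P(A)\to\mathbf H_z(A[z])$, and hence a map
$$\iota:K_n(A)\to\pi_nX.$$
This map is injective: restriction of scalars $\mathbf H_z(A[z])\to\mathbf H(A)$ induces a left inverse.

Let $J$ be an ideal of a ring $C$. Call a $(C,A[z])$-bimodule $M$ *admissible for $(C,J)$* if $M\in\mathbf H(A[z])$ and $J\cdot M[1/z]=0$. Such a bimodule gives a square of exact functors
$$\begin{array}{ccc}
\mathbf P(C)&\xrightarrow{\ -\otimes_CM\ }&\mathbf H(A[z])\\
\downarrow&&\downarrow\\
\mathbf P(C/J)&\xrightarrow{\ -\otimes_{C/J}M[1/z]\ }&\mathbf H(A[z,z^{-1}])
\end{array}$$
which commutes up to canonical isomorphism. On the vertical homotopy fibres in K-theory it induces a map
$$\phi_M:K_n(C,J)\to\pi_nX.$$
This construction is compatible with restriction along maps of pairs $(C',J')\to(C,J)$. It has two further properties.

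* *If $JM=0$, then $\phi_M=0$.* Indeed, the square then factors through the identity functor of $\mathbf P(C/J)$, whose fibre is contractible.
* *$\phi_M$ is additive in short exact sequences of admissible bimodules.* Indeed, such a sequence gives a similar square with the categories of short exact sequences in the right column. By (K1), subobject and quotient identify the fibre of that column with $X\times X$. The middle-term functor induces addition, as one sees on split sequences.

The three terms of (1) are admissible for $(A,f^sA)$. Moreover $N$ is admissible for $(B,f^sB)$, because $f^sN\subset j(A)$ is killed by $z$. So $\phi_N$ factors through $K_n(B,f^sB)$, and $\phi_N(x)=0$. Also $\phi_T=0$.

Let $\alpha\in K_n(A)$ be the image of $x$. For $M=A$, the bottom functor of the square is zero and the top one defines $\iota$. Hence
$$\iota(\alpha)=\phi_A(x)=\phi_N(x)-\phi_T(x)=0,$$
and $\alpha=0$. ∎

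## 5. Discrete valuation rings

For a $\mathbb Q$-algebra $S$, write $S_r=S[t]/(t^r)$. Give $S$ weight zero and $t$ weight one.

**Lemma 4.** *Let $r\ge1$. In weights $<r$, the map $S[t]\to S_r$ induces isomorphisms on $HH_*$ and $HC_*$. In weights $\ge r$, the map $HH_*(S_{2r})\to HH_*(S_r)$ is zero.*

*Proof.* In weights $<r$ the defining complexes for $S[t]$ and $S_r$ coincide.

For the second claim, the Künneth formula reduces us to $S=\mathbb Q$. The algebra $E=\mathbb Q[t]/(t^r)$ has the usual periodic bimodule resolution, whose maps are alternately $t\otimes1-1\otimes t$ and $\sum_{i=0}^{r-1}t^i\otimes t^{r-1-i}$. So $HH_*(E)$ is the homology of
$$E\xleftarrow{\ 0\ }E\xleftarrow{\ rt^{r-1}\ }E\xleftarrow{\ 0\ }E\xleftarrow{\ rt^{r-1}\ }\cdots,$$
where the generators have weights $0,1,r,r+1,2r,2r+1,\dots$.

Thus $HH_0(E)$ and $HH_1(E)$ have weights $<r$. For $i\ge1$, the weights of $HH_{2i}(E)$ and $HH_{2i+1}(E)$ lie strictly between $ir$ and $(i+1)r$. With $2r$ in place of $r$, these weights exceed $2ir\ge(i+1)r$. The transition map preserves weights, so it vanishes in degrees $\ge2$. ∎

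**Proposition 5.** *Let $V$ be a discrete valuation ring with uniformiser $t$ and a coefficient field $k$ of characteristic zero. Let $n,r\ge1$.*

*(a) The map $K_n(V)\to K_n(V[1/t])$ is injective.*

*(b) Every class in the image of $K_n(V/t^{2r})\to K_n(V/t^r)$ lifts to $K_n(V)$.*

*Proof.* Note that $V/t^r=k_r$.

(a) This is Quillen's argument [Q, §7]. For $M\in\mathbf H_t(V)$ there is a natural exact sequence
$$0\to V\otimes_kM\xrightarrow{\ t\otimes1-1\otimes t\ }V\otimes_kM\to M\to0.\tag{2}$$
It is the standard presentation of the $k[t]$-module $M$, tensored with the flat $k[t]$-algebra $V$. By additivity, $\mathbf H_t(V)\to\mathbf H(V)$ induces zero on K-groups. Now apply (K2).

(b) Let $y\in K_n(k_{2r})$ have image $\bar y\in K_n(k_r)$. Classes from $K_n(k)$ lift to $V$, so we may assume that $y$ lies in the summand $K_n(k_{2r},(t))$.

By (H1) and (H2), the trace is injective on $K_n(k_r,(t))$, and its values have positive weights and are killed by $d$. By Lemma 4, $\operatorname{tr}\bar y$ has weights $<r$. By Lemma 4 and (H3), it is therefore the image of a closed form in $\Omega^n_{k[t]}$ with positive weights.

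A form of weight $i>0$ can be written as $t^i\eta+d(t^i)\wedge\omega$, with $\eta\in\Omega^n_k$ and $\omega\in\Omega^{n-1}_k$. If it is closed, then $\eta=d\omega$, so the form equals $d(t^i\omega)$. Write $\omega$ as a sum of forms $a\,d\log b_2\wedge\dots\wedge d\log b_n$, with $a\in k$ and $b_j\in k^\times$. We find that $\operatorname{tr}\bar y$ is a sum of terms
$$d(at^i)\wedge d\log b_2\wedge\dots\wedge d\log b_n=\operatorname{tr}\{\exp(at^i),b_2,\dots,b_n\}.$$
These symbols lie in $K_n(k_r,(t))$, so $\bar y$ is their sum by injectivity of the trace. Each symbol lifts to $K_n(V)$, because units of $V/t^r$ lift to units of $V$. ∎

## 6. Proof of Theorem 1

Since $A$ is Henselian and $B$ is finite over it, $B$ is a finite product of Henselian discrete valuation rings. Each factor contains $\mathbb Q$, so it has a coefficient field: by Hensel's lemma, a maximal subfield maps onto the residue field. In each factor, $f^s$ is a unit times a positive power of a uniformiser. So Proposition 5 applies to $B$, $B/f^{2s}$ and $B/f^s$ factor by factor.

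Choose $\ell$ with $\mathfrak m^\ell\subset f^{2s}A$. The case $n=0$ is clear, since $K_0(A)=\mathbb Z=K_0(A/\mathfrak m^\ell)$. Let $n\ge1$, and suppose that $\alpha\in K_n(A)$ vanishes in $K_n(A/\mathfrak m^\ell)$ and in $K_n(F)$.

Then $\alpha$ vanishes in $K_n(A/f^{2s})$, so it lifts to some $x'\in K_n(A,f^{2s}A)$. By Proposition 5(a), $\alpha$ vanishes in $K_n(B)$. Hence the image of $x'$ in $K_n(B,f^{2s}B)$ is a boundary $\partial y$, with $y\in K_{n+1}(B/f^{2s})$.

By Proposition 5(b), the image $\bar y\in K_{n+1}(B/f^s)$ of $y$ lifts to $K_{n+1}(B)$, so $\partial\bar y=0$. The image $x\in K_n(A,f^sA)$ of $x'$ maps to $\partial\bar y$ in $K_n(B,f^sB)$, and so vanishes there. Proposition 3 gives $\alpha=0$. ∎

## 7. Truncated polynomial rings

The same proof allows nilpotent coefficients. Unmarked tensor products in this section are over $\mathbb Q$.

**Theorem 6.** *Let $A$ and $\ell$ be as in §6. Let $\Lambda=\mathbb Q\oplus\mathfrak n$ be a finite-dimensional $\mathbb Q$-algebra, with $\mathfrak n$ a nilpotent ideal. Then*
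$$K_n(A\otimes\Lambda)\longrightarrow K_n\big((A/\mathfrak m^\ell)\otimes\Lambda\big)\oplus K_n(F\otimes\Lambda)$$
*is injective for every $n\ge0$.*

The ideal $\mathfrak m^\ell\otimes\Lambda$ contains a power of the maximal ideal of the local ring $A\otimes\Lambda$. So $\Lambda=\mathbb Q[x]/(x^e)$ gives the theorem of [M1] on truncated polynomial rings.

*Proof.* It suffices to prove Propositions 3 and 5 with all rings tensored with $\Lambda$, since §6 then applies unchanged.

For Proposition 3, tensor the sequence (1) with $\Lambda$. The proof used nothing else about $A$ and $B$.

For Proposition 5(a), let $M\in\mathbf H_t(V\otimes\Lambda)$. Since $M$ is finite-dimensional over $k$ and $V\otimes\Lambda$ is free over $k\otimes\Lambda$, we have $M\in\mathbf H(k\otimes\Lambda)$. Hence $V\otimes_kM\in\mathbf H(V\otimes\Lambda)$, and (2) applies as before.

For Proposition 5(b), (H1) gives a decomposition, natural in the $\mathbb Q$-algebra $S$,
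$$K_n(S\otimes\Lambda)=K_n(S)\oplus G(S),\qquad G(S)=\ker\big(HC_{n-1}(S\otimes\Lambda)\to HC_{n-1}(S)\big).$$
We have already treated the first summand. By (H2) and Lemma 4, applied to $k\otimes\Lambda$, the image of $G(k_{2r})\to G(k_r)$ has weights $<r$. By Lemma 4 it lifts to $G(k[t])$, and hence to $G(V)$. ∎
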